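\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\rad}{\operatorname{rad}}

\begin{document}

\title{The general fibre of an amoeba}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the general fibre of the map from a variety onto its amoeba, and
we find all varieties with the same amoeba, under a numerical hypothesis whose
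constant is sharp. Apart from rotations, the only ambiguity is the complex
conjugation of a factor of the variety.
\end{abstract}

\maketitle

\section{Introduction and main results}

All varieties in this paper are complex and irreducible, and subvarieties are
closed. Fix a subvariety $X \subseteq (\CC^*)^n$ of dimension $d>0$. Its
\emph{amoeba} $\cA(X)$ is its image under
$\Log(z):=(\log|z_1|,\ldots,\log|z_n|)$. For subvarieties $X,Y$ we write $XY$
for the Zariski closure of $\{xy \mid x\in X,\ y\in Y\}$, and we call $X$ and
$Y$ \emph{factors} of $XY$. A bar always denotes complex conjugation. Draisma,
Rau and Yuen \cite{DRY} proved that
\begin{equation} \label{eq:DRY}
\dim_\RR \cA(X)=\min_S f_X(S), \qquad f_X(S):=2\dim SX-\dim S,
\end{equation}
where $S$ runs over all subtori. This gives the dimension of the general fibre
of $X \to \cA(X)$. We ask for the fibre itself: which points of $X$ have the
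same absolute values as a general point? And which varieties have the same
amoeba as $X$?

In statements about $\Log$, a \emph{general} point is one outside a proper real
algebraic subset of $X$, and $\Log|_X$ is \emph{generically injective} if a
general point is alone in its fibre. There are two evident obstructions.

\begin{ex}[stabilisers] \label{ex:Stab}
If $\Stab(X):=\{c \mid cX=X\}$ is finite, then its elements are torsion points,
so every fibre is a union of orbits. \hfill $\clubsuit$
\end{ex}

\begin{ex}[real factors] \label{ex:Real}
Suppose that $X=RW$, where $R$ is \emph{real}, that is, $\bar R=R$. For
$r \in R$ and $w \in W$, the points $rw$ and $\bar r w$ of $X$ lie in the same
fibre. For instance, let $X$ consist of the values of monic polynomials of
degree $d$ at $n>d$ fixed real points. Then $X$ is a product of $d$ real lines,
and each root of the polynomial can be conjugated separately.
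\hfill $\clubsuit$
\end{ex}

We show that nothing else happens when $X$ satisfies
\begin{equation} \label{eq:H} \tag{$*$}
f_X(S)\ \geq\
\begin{cases}
2d+1 & \text{for all subtori $S$ of dimension $1$ or $2$,}\\
2d+2 & \text{for all subtori $S$ of dimension at least $3$.}
\end{cases}
\end{equation}
Like \eqref{eq:DRY}, this condition depends only on the tropical variety of
$X$. It holds, for example, if $n \geq 2d+2$ and $X$ is nondegenerate in the
sense that $\dim SX=\min\{d+\dim S,n\}$ for all $S$. No smoothness is required.

A variety of positive dimension is \emph{indecomposable} if it is not a product
of two varieties of positive dimension. We will see that under \eqref{eq:H} the
stabiliser of $X$ is finite, and that $X$ is a product of indecomposable factors
which are unique up to order and translation. For a translation class $\kappa$,
let $m(\kappa)$ be the number of these factors that belong to $\kappa$.

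\begin{thm} \label{thm:Main}
Suppose that $X$ satisfies \eqref{eq:H}, and let $x \in X$ be general. A point
$x' \in X$ satisfies $\Log(x')=\Log(x)$ if and only if
\[ x=rw \quad\text{and}\quad x'=c\,\bar r\,w \]
for some factorisation $X=RW$ with $R$ real and some $r \in R$, $w \in W$ and
$c \in \Stab(X)$. Here $R$ or $W$ may be a point. The number of such $x'$ is
\[ |\Stab(X)| \cdot \prod_{\kappa=\bar\kappa} 2^{m(\kappa)} \cdot
\prod_{\{\kappa,\bar\kappa\},\ \kappa \neq \bar\kappa}
\binom{m(\kappa)+m(\bar\kappa)}{m(\kappa)}. \]
\end{thm}

Conjugating a factor that is not real may change $X$, but it does not change the
amoeba. Our second theorem says that this, together with a rotation, is all that
the amoeba forgets. We write $S^1$ for the unit circle.

\begin{thm} \label{thm:Torelli}
Suppose that $X$ satisfies \eqref{eq:H}. For a subvariety
$X' \subseteq (\CC^*)^n$ the following are equivalent:
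\begin{enumerate}
\item $\cA(X')=\cA(X)$;
\item both $\cA(X')$ and $\cA(X') \cap \cA(X)$ have dimension $2d$;
\item $X=VW$ and $X'=c\,\bar V\,W$ for some subvarieties $V,W$ and some
$c \in (S^1)^n$.
\end{enumerate}
\end{thm}

If $f_X(S) \leq 2d$ for some nontrivial $S$, then $\Log|_X$ is never generically
injective (Proposition~\ref{prop:Never}). Moreover, both theorems become false
if $2d+2$ is replaced by $2d+1$ in \eqref{eq:H} (Example~\ref{ex:Pauli}). In
this remaining borderline case we classify generic injectivity only for curves.

The proofs take place on the variety $Z:=X\bar X$. The pairs $(x,\bar x)$ are
Zariski dense in $X \times \bar X$. So $Z$ is the Zariski closure of the
semi-algebraic set $|X|^2:=\{x \bar x \mid x \in X\}$, and
$\dim Z=\dim_\RR \cA(X)$. Two points in one fibre give two factorisations of a
point of $Z$, and two varieties with the same amoeba give two factorisations of
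$Z$. We compare such factorisations in an arbitrary semiabelian variety $G$,
written multiplicatively. Call a subvariety $Z \subseteq G$ \emph{narrow} if
$\Stab(Z)$ is finite and $\dim SZ \geq \dim Z+2$ for all connected algebraic
subgroups $S$ of dimension at least $3$.

\begin{thm} \label{thm:UF}
Let $Z \subseteq G$ be narrow, and let $Z=X_1 \cdots X_k=Y_1 \cdots Y_l$ with
all $X_i$ and $Y_j$ indecomposable. Then $k=l$, and $Z$ has a dense Zariski-open
subset $Z^\circ$ with the following property. If $x_i \in X_i$ and $y_j \in Y_j$
satisfy $x_1 \cdots x_k=y_1 \cdots y_k \in Z^\circ$, then the varieties
$x_i^{-1}X_i$ are pairwise distinct and coincide, up to order, with the
varieties $y_j^{-1}Y_j$.
\end{thm}

In a simple abelian variety, this applies to every subvariety of codimension at
least two. It fails in codimension one: the theta divisor of a non-hyperelliptic
curve is a product of translates of the curve, and also of translates of its
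inverse.

A factorisation of $Z$ gives projections on a general tangent space that are
self-adjoint for all second fundamental forms. The main step, in
Section~\ref{sec:Cyclic}, shows that for narrow $Z$ any two such operators
commute. In Section~\ref{sec:Proofs} we integrate the products of the
projections to a common refinement of the two factorisations.

We record three consequences. The first concerns the problem of Nisse and
Sottile \cite{NS} of describing $|X|^2$ by equations and inequalities, which
they solved for lines. When the conditions below hold, the equations alone
determine this set.

\begin{cor} \label{cor:Injective}
Suppose that $X$ satisfies \eqref{eq:H}. The following are equivalent:
\begin{enumerate}
\item $\Log|_X$ is generically injective;
\item $\Stab(X)$ is trivial and $X$ has no real factor of positive dimension;
\item multiplication $X \times \bar X \to X\bar X$ is birational.
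\end{enumerate}
If they hold, then $|X|^2$ is the Euclidean closure in $(\RR^*)^n$ of the set of
smooth real points of $X \bar X$.
\end{cor}

\begin{cor} \label{cor:Quotient}
For an arbitrary $X$ there is a subtorus $S$ of dimension at most $3d$ such that
the image of $X$ in $(\CC^*)^n/S$ is a point or satisfies \eqref{eq:H}, and
hence the conclusions of Theorems~\ref{thm:Main} and~\ref{thm:Torelli}.
\end{cor}

\begin{cor} \label{cor:Curves}
For an arbitrary curve $X$, the map $\Log|_X$ is generically injective if and
only if $X$ has trivial stabiliser, is not a translate of a real curve, and does
not lie in a coset of a subtorus of dimension at most $2$.
\end{cor}

\subsection*{Earlier work}
Mikhalkin \cite{Mi} bounded the size of the fibres for $n=2d$ by intersecting
with the conjugate variety, and Nisse and Passare \cite{NP} studied linear
spaces. Conjugating factors of a polynomial is the classical ambiguity in
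Fourier phase retrieval \cite{Ha}. Sums of subvarieties of abelian varieties are
studied in \cite{Sc,JKLM,DM}. Castle and Hasson \cite{CH} prove a unique
factorisation theorem in which the factors lie in complementary subgroups,
whereas ours may all generate $G$. For uniqueness of coordinatewise
factorisations of tensors see \cite{OV}. For secant varieties, Massarenti and
Mella \cite{MM} deduce uniqueness of decompositions from dimension counts and
the Gauss map, and Theorem~\ref{thm:UF} is in the same spirit.

\section{In search of a cyclic operator} \label{sec:Cyclic}

In this section $G$ is a semiabelian variety with Lie algebra $\fg$, and
$Z \subseteq G$ is a subvariety with smooth locus $Z_\sm$. The word
\emph{general} refers here to the complex Zariski topology.

\subsection*{Preliminaries}
The Lie algebra of a subgroup $S$ is denoted by $\fs$. By translation we regard
all tangent spaces as subspaces of $\fg$. A vector field on $Z_\sm$ is then a
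$\fg$-valued function. Writing $D_uv$ for the derivative of $v$ along $u$, we
have $[u,v]=D_uv-D_vu$.

We use three standard facts. First, $G$ has only countably many connected
algebraic subgroups. Second, if $F \subseteq G$ is smooth, irreducible and
locally closed, then the quotients of points of $F$ generate a connected
algebraic subgroup \cite[Proposition 2.2]{Bo}. By generic smoothness, its Lie
algebra is spanned by the tangent spaces of $F$; this is also the mechanism
behind \cite{DRY}. Third, again by generic smoothness,
$\dim SZ=\dim(T_zZ+\fs)$ for general $z \in Z$.

For $z \in Z_\sm$ let $N_z \subseteq \fg^*$ be the annihilator of $T_zZ$. The
conormal bundle
\[ \Lambda:=\{(z,\xi) \mid z \in Z_\sm,\ \xi \in N_z\} \]
is smooth and irreducible of dimension $\dim G$. Its \emph{Gauss map} is
$\gamma(z,\xi):=\xi$. At $(z,\xi) \in \Lambda$ the \emph{second fundamental
form} is the symmetric bilinear form $\II_\xi(u,v):=\xi(D_uv)$ on $T_zZ$.
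Differentiating the equation $\xi(v)=0$ shows that $T_{(z,\xi)}\Lambda$ consists
of the pairs $(u,\eta) \in T_zZ \times \fg^*$ with $\eta(v)+\II_\xi(u,v)=0$ for
all $v \in T_zZ$. Writing $\rad$ for the radical of a form, we obtain
\begin{equation} \label{eq:Kernel}
\ker d_{(z,\xi)}\gamma=(\rad \II_\xi) \times \{0\}.
\end{equation}

\subsection*{Fibres of the Gauss map}
The next two lemmas are versions of the known link between degenerate Gauss maps
and stabilisers; compare \cite{Ab}.

\begin{lm} \label{lm:Contract}
Let $\Delta \subseteq \Lambda$ be a subvariety. There is a connected algebraic
subgroup $S$ such that $\gamma(\Delta) \subseteq \fs^\perp$ and
$\ker d_p(\gamma|_\Delta) \subseteq \fs \times \{0\}$ for general
$p \in \Delta$.
\end{lm}

\begin{proof}
Let $\Delta^\circ$ be a smooth, dense, open subset of $\Delta$ on which $\gamma$
has constant rank. For each $S$, the points $p \in \Delta^\circ$ with
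$\gamma(p) \in \fs^\perp$ and
$\ker d_p(\gamma|_\Delta) \subseteq \fs \times \{0\}$ form a closed subset
$\Delta_S$ of $\Delta^\circ$.

Given $p=(z,\xi) \in \Delta^\circ$, let $F \times \{\xi\}$ be the component
through $p$ of the fibre of $\gamma|_{\Delta^\circ}$. Then $F$ is smooth, and
$\xi$ annihilates $T_{z'}F \subseteq T_{z'}Z$ for all $z' \in F$. So
$p \in \Delta_S$, where $S$ is generated by the quotients of points of $F$. Thus
countably many closed sets $\Delta_S$ cover the irreducible variety
$\Delta^\circ$, and one of them equals $\Delta^\circ$.
\end{proof}

\begin{lm} \label{lm:Radical}
For general $(z,\xi) \in \Lambda$, the radical of $\II_\xi$ is the Lie algebra
of $\Stab(Z)$.
\end{lm}

\begin{proof}
The elements of that Lie algebra are constant vector fields on $Z_\sm$, so they
lie in the radical. Conversely, let $S$ be given by Lemma~\ref{lm:Contract} for
$\Delta=\Lambda$. Then $\fs \subseteq T_zZ$ for all $z \in Z_\sm$, so $SZ=Z$. By
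\eqref{eq:Kernel}, the general radical lies in $\fs$.
\end{proof}

\begin{lm} \label{lm:Orthogonal}
Let $Z=X_1 \cdots X_k$.
\begin{enumerate}
\item If the $x_i \in X_i$ are smooth points whose product $z$ is smooth on $Z$,
then the spaces $T_{x_i}X_i \subseteq T_zZ$ are pairwise orthogonal for every
$\II_\xi$ with $\xi \in N_z$.
\item If $S$ is the identity component of $\Stab(Z)$, then
\[ \dim Z-\dim S=\sum_i (\dim SX_i-\dim S). \]
\end{enumerate}
\end{lm}

\begin{proof}
Let $\mu$ be a local logarithm of the multiplication map $\prod_i X_i \to Z$. If
$s$ and $t$ are local coordinates on different factors, then
$\II_\xi(\partial_s\mu,\partial_t\mu)=\xi(\partial_s\partial_t\mu)=0$. This
proves (1).

For (2), pass to $G/S$, so that $\Stab(Z)$ is finite. For general $x_i$ the
spaces $T_{x_i}X_i$ span $T_zZ$. By (1) and Lemma~\ref{lm:Radical} they are
pairwise orthogonal for a nondegenerate form. A vector that lies in one of them
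and in the sum of the others is orthogonal to all of them, hence zero. So the
sum is direct.
\end{proof}

In particular, if $\Stab(Z)$ is finite, then dimensions add in every
factorisation of $Z$. The stabiliser of a factor is contained in $\Stab(Z)$. By
induction, such a $Z$ is a product of indecomposable varieties, provided that
$\dim Z>0$.

\subsection*{A commutative algebra}
The proof of the next proposition is modelled on a classical fact from
differential geometry: a principal curvature of constant multiplicity at least
two is constant along its curvature leaves. Here the leaves are algebraic, so
they generate a subgroup.

\begin{prop} \label{prop:Commute}
Let $Z$ be narrow and let $z \in Z$ be general. Then any two endomorphisms of
$T_zZ$ that are self-adjoint for all $\II_\xi$, $\xi \in N_z$, commute.
\end{prop}

\begin{proof}
We may assume that $\dim Z>0$. Then $Z \neq G$, so $Z$ has codimension
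$c \geq 1$. Let $\Sigma \subseteq \Lambda$ be the closed set where
$\dim \rad \II_\xi \geq 2$. It is a proper subset by Lemma~\ref{lm:Radical}. We
claim that no component $\Delta$ of $\Sigma$ of codimension one in $\Lambda$
dominates $Z$.

Suppose that $\Delta$ does. At a smooth point $p$ of $\Delta$, the hyperplane
$T_p\Delta \subseteq T_p\Lambda$ meets $\ker d_p\gamma$ nontrivially, by
\eqref{eq:Kernel}. Hence Lemma~\ref{lm:Contract} gives a subgroup $S_0$ of
positive dimension with $\gamma(\Delta) \subseteq \fs_0^\perp$. For general $z$,
the fibre $\Delta_z$ has dimension $c-1$ and lies in $(T_zZ+\fs_0)^\perp$. This
is a proper subspace of $N_z$, because $S_0$ does not stabilise $Z$. Therefore
\[ \Delta_z=(T_zZ+\fs_0)^\perp, \]
and $Z':=S_0Z$ has dimension $\dim Z+1$.

Let $S \supseteq S_0$ be the identity component of $\Stab(Z')$, so that $SZ=Z'$.
By Lemma~\ref{lm:Radical}, the smooth points of $Z'$ at which a general second
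fundamental form has radical $\fs$ form a dense open set. This set is
$S$-stable, so it contains a general point $z$ of $Z$. At such a point we have
$T_zZ'=T_zZ+\fs_0=T_zZ+\fs$, and $\Delta_z$ is the whole conormal space of $Z'$.
For general $\xi \in \Delta_z$, the form $\II_\xi$ of $Z$ is thus the
restriction of a form on $T_zZ+\fs$ with radical $\fs$. Its radical is therefore
$T_zZ \cap \fs$, which has dimension $\dim S-1$. Since $(z,\xi) \in \Sigma$, we
get $\dim S \geq 3$, while $\dim SZ=\dim Z+1$. This contradicts narrowness and
proves the claim.

Now let $z$ be general. By the claim, $\Sigma_z \subseteq N_z$ is empty or has
dimension at most $c-2$. Choose $\xi_1 \in N_z$ such that $\II_{\xi_1}$ is
nondegenerate. As $\Sigma_z$ does not map onto $N_z/\CC\xi_1$, some line
$\xi_0+\CC\xi_1$ misses $\Sigma_z$. Define an endomorphism $K$ of $T_zZ$ by
\[ \II_{\xi_0}(u,v)=\II_{\xi_1}(Ku,v). \]
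For every $\lambda \in \CC$, the space
$\ker(K-\lambda)=\rad\II_{\xi_0-\lambda\xi_1}$ has dimension at most one. So $K$
is cyclic, and its centraliser is the commutative algebra $\CC[K]$. If $P$ is
self-adjoint for both forms, then
\[ \II_{\xi_1}(KPu,v)=\II_{\xi_0}(Pu,v)=\II_{\xi_0}(u,Pv)
=\II_{\xi_1}(Ku,Pv)=\II_{\xi_1}(PKu,v). \]
Hence $P$ lies in this centraliser.
\end{proof}

\section{Proofs of the main results} \label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:UF}]
By Lemma~\ref{lm:Orthogonal}, the multiplication maps $\prod X_i \to Z$ and
$\prod Y_j \to Z$ are generically finite. Choose a dense open set
$Z^\circ \subseteq Z_\sm$ on which Proposition~\ref{prop:Commute} holds and over
which both maps are \'etale. Let $z=\prod x_i=\prod y_j$ lie in $Z^\circ$. On a
small Euclidean neighbourhood $U \subseteq Z^\circ$ of $z$, the two maps have
holomorphic sections $(\alpha_i)_i$ and $(\beta_j)_j$ with $\alpha_i(z)=x_i$ and
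$\beta_j(z)=y_j$.

The differentials $P_i:=d\alpha_i$ are closed $\fg$-valued one-forms. They are
also the projections of the decomposition $TU=\bigoplus_i T_{\alpha_i}X_i$. By
Lemma~\ref{lm:Orthogonal}(1) they are self-adjoint for all second fundamental
forms. The same holds for $Q_j:=d\beta_j$. By Proposition~\ref{prop:Commute},
each $P_i$ commutes with each $Q_j$. So the $\theta_{ij}:=P_iQ_j$ are the
projections of a decomposition $TU=\bigoplus_{i,j} E_{ij}$ into subbundles.

We claim that the one-forms $\theta_{ij}$ are closed. For an endomorphism
$\theta$ of $TU$, viewed as a $\fg$-valued one-form, we have
\[ d\theta(u,v)=D_u(\theta v)-D_v(\theta u)-\theta[u,v]. \]
Let $u$ be a section of $E_{ij}$ and $v$ a section of $E_{ab}$. Then $dP_a=0$
and $dQ_b=0$ give
\[ P_a[u,v]=\begin{cases} D_uv & \text{if } i \neq a,\\
[u,v] & \text{if } i=a,\end{cases} \qquad
Q_b[u,v]=\begin{cases} D_uv & \text{if } j \neq b,\\
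[u,v] & \text{if } j=b.\end{cases} \]
If $(i,j) \neq (a,b)$, then these identities show that $D_uv$ lies in the images
of both $P_a$ and $Q_b$, hence in $E_{ab}$. By symmetry, $D_vu$ lies in
$E_{ij}$. If $(i,j)=(a,b)$, then they show that $[u,v]$ lies in $E_{ij}$. Each
$\theta_{pq}$ acts on each summand as $0$ or $1$, so in both cases
$d\theta_{pq}(u,v)=0$. This proves the claim.

After shrinking $U$, write $\theta_{ij}=d\varphi_{ij}$ with
$\varphi_{ij}:U \to \fg$ and $\varphi_{ij}(z)=0$. These maps have constant rank,
and their differentials add up to the identity of $TU$. Shrinking further, we
may assume that together they map $U$ biholomorphically onto a product
$\prod_{i,j} M_{ij}$ of connected submanifolds $M_{ij} \subseteq \fg$ through
$0$. Since $P_i=\sum_j \theta_{ij}$, we have
$\alpha_i=x_i\exp(\sum_j \varphi_{ij})$, and similarly for $\beta_j$. Let
$Z_{ij}$ be the Zariski closure of $\exp(M_{ij})$, which is irreducible. The
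sets $\alpha_i(U)$ and $\beta_j(U)$ are Zariski dense in $X_i$ and $Y_j$, so
\[ x_i^{-1}X_i=Z_{i1}\cdots Z_{il}, \qquad y_j^{-1}Y_j=Z_{1j}\cdots Z_{kj}. \]
By indecomposability, each row and each column of the array $(Z_{ij})$ has
exactly one entry different from $\{1\}$. This gives $k=l$ and the required
matching. Finally, the $x_i^{-1}X_i$ are distinct because their tangent spaces
at $1$ are nonzero and independent.
\end{proof}

\subsection*{Back to amoebas}
From now on $G=(\CC^*)^n$ and $Z=X\bar X$. Subtori are real, so
$\dim S\bar X=\dim SX$ for every subtorus $S$. Counting dimensions in $G/S$
gives $\dim SZ \leq f_X(S)$. Applying Lemma~\ref{lm:Orthogonal}(2) to
$SZ=(SX)(S\bar X)$ gives
\begin{equation} \label{eq:SZ}
\dim SZ=f_X(S'),
\end{equation}
where $S' \supseteq S$ is the identity component of $\Stab(SZ)$.

Suppose that $f_X(S)>2d$ for all nontrivial $S$. Since $\dim Z \leq 2d$,
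equation \eqref{eq:SZ} for $S=\{1\}$ shows that $\Stab(Z)$ is finite and that
$\dim Z=2d$. Then $\Stab(X)$ is finite too. If $X$ satisfies \eqref{eq:H}, then
\eqref{eq:SZ} also shows that $Z$ is narrow. Multiplying two factorisations of
$X$ by one factorisation of $\bar X$, we see from Theorem~\ref{thm:UF} that the
numbers $m(\kappa)$ are well defined.

\begin{lm} \label{lm:Real}
If $\Stab(V)$ is finite and $\bar V$ is a translate of $V$, then $bV$ is real
for some $b \in (S^1)^n$.
\end{lm}

\begin{proof}
If $\bar V=aV$, then $V=a\bar aV$. So $a\bar a$ is a torsion point with positive
coordinates, which means that $a \in (S^1)^n$. Choose $b$ with $b^2=a$. Then
$\overline{bV}=b^{-1}aV=bV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The ``if'' part is Examples~\ref{ex:Stab} and~\ref{ex:Real}. For the converse,
write $X=X_1\cdots X_k$ with indecomposable factors. Let $Z^\circ$ be the set
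constructed in the proof of Theorem~\ref{thm:UF}, taking
$Z=X_1\cdots X_k\bar X_1\cdots\bar X_k$ for both factorisations. The points of
$X$ that are not products of points of the $X_i$ lie in a closed subset $X_0$ of
dimension less than $d$. Remove from $Z^\circ$ the closure of the image of
$X_0 \times \bar X$. A general $x \in X$ satisfies $x\bar x \in Z^\circ$. Fix
such an $x$, write $x=x_1\cdots x_k$ with $x_i \in X_i$, and put
$V_i:=x_i^{-1}X_i$. The $2k$ varieties $V_i,\bar V_i$ are smooth at $1$, with
independent tangent spaces.

For $I \subseteq \{1,\ldots,k\}$ define
\[ F_I:=\Big\{x' \in X \ \Big|\ x'^{-1}X=\prod_{i \in I}\bar V_i
\prod_{i \notin I}V_i\Big\}. \]
Call $I$ \emph{balanced} if the multiset of translation classes of the $X_i$
with $i \in I$ is stable under conjugation.

Let $x' \in X$ satisfy $x'\bar x'=x\bar x$. By the choice of $Z^\circ$ we can
write $x'=x'_1\cdots x'_k$ with $x'_i \in X_i$. Put $V'_i:=x_i'^{-1}X_i$. By
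Theorem~\ref{thm:UF}, the $2k$ distinct varieties $V'_i,\bar V'_i$ coincide up
to order with the $V_i,\bar V_i$. So the list $V'_1,\ldots,V'_k$ contains
exactly one member of each pair $\{V_i,\bar V_i\}$, and $x' \in F_I$ for some
$I$. The two lists $(V'_i)_i$ and $(V_i)_i$ give the same multiset of
translation classes, so $I$ is balanced.

Conversely, let $I$ be balanced. By Lemma~\ref{lm:Real} there is
$b \in (S^1)^n$ such that $R:=b\prod_{i \in I}X_i$ is real. Put
\[ W:=b^{-1}\prod_{i \notin I}X_i, \qquad r:=b\prod_{i \in I}x_i, \qquad
w:=b^{-1}\prod_{i \notin I}x_i. \]
Then $X=RW$ and $x=rw$. Moreover
$(\bar rw)^{-1}X=\overline{(r^{-1}R)}\,(w^{-1}W)$, so $\bar rw \in F_I$. It
follows that $F_I=\Stab(X)\,\bar rw$. Thus the fibre through $x$ is the union of
the $F_I$ with $I$ balanced, and it has the asserted form.

A point $x' \in F_I$ is smooth on $X$, because $x'$ is a smooth point as soon as
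$Z^\circ$ is also chosen to avoid the image of
$(X \setminus X_\sm) \times \bar X$, which we may assume. Its tangent space is
$\bigoplus_{i \in I}T_1\bar V_i \oplus \bigoplus_{i \notin I}T_1V_i$, and this
determines $I$. So the sets $F_I$ are disjoint, and it remains to count the
balanced sets. A class $\kappa=\bar\kappa$ allows $2^{m(\kappa)}$ choices. A
pair $\kappa \neq \bar\kappa$ allows
\[ \sum_t \binom{m(\kappa)}{t}\binom{m(\bar\kappa)}{t}
=\binom{m(\kappa)+m(\bar\kappa)}{m(\kappa)} \]
choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Torelli}]
The products $vw$ with $v \in V$ and $w \in W$ are dense in $VW$ for the
Euclidean topology, and $\Log$ is proper. So $\cA(VW)$ is the Euclidean closure
of $\cA(V)+\cA(W)$, and (3) implies (1). Since $\dim_\RR\cA(X)=2d$, (1) implies
(2).

Assume (2). Then $X'\bar X'$ and $Z$ have dimension $2d$, and they share a
semi-algebraic subset of $\RR^n$ of dimension $2d$. Hence $X'\bar X'=Z$. Factor
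$X'$ into indecomposable varieties, with $m'(\kappa)$ factors in the class
$\kappa$. By Theorem~\ref{thm:UF},
\[ m'(\kappa)+m'(\bar\kappa)=m(\kappa)+m(\bar\kappa)
\quad\text{for all } \kappa. \]
For each $\kappa$ with $m(\kappa)>m'(\kappa)$, select $m(\kappa)-m'(\kappa)$
factors of $X$ in that class. Let $V$ be the product of the selected factors and
$W$ the product of the others. Then $X'=c\bar VW$ for some $c \in (\CC^*)^n$.
Now $Z=X'\bar X'=c\bar cZ$ and $\Stab(Z)$ is finite, so $c \in (S^1)^n$.
\end{proof}

\subsection*{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:Injective}]
By the proof of Theorem~\ref{thm:Main}, (1) holds if and only if $\Stab(X)$ is
trivial and the empty set is the only balanced set. A nonempty balanced set
gives a real factor of positive dimension, by Lemma~\ref{lm:Real}. Conversely,
if $X=RW$ with $R$ real, then also $X=\bar RW$. By uniqueness of factorisation,
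the indecomposable factors of $R$ then form a balanced set. So (1) and (2) are
equivalent. Clearly (3) implies (1).

Assume (2). Then no $X_i$ is a translate of any $\bar X_j$, since $\{i,j\}$
would be balanced. Let $xy=x'y'$ be a general point of $Z$, with $x,x' \in X$
and $y,y' \in \bar X$. Theorem~\ref{thm:UF} must match the factors coming from
$X$ among themselves. Hence $x^{-1}X=x'^{-1}X$, and so $x=x'$. This proves (3).

Finally, assume (3), and let $Z^\circ \subseteq Z_\sm$ be a dense open set whose
points have exactly one preimage. If $z=xy \in Z^\circ$ is real, then also
$z=\bar y\bar x$. So $y=\bar x$ and $z \in |X|^2$. The real points of $Z^\circ$
are dense in the set of smooth real points of $Z$. They are also dense in
$|X|^2$, which is closed in $(\RR^*)^n$. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Quotient}]
Among the subtori that minimise $f_X(S)-\frac13\dim S$, let $S$ have maximal
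dimension. Then $\dim S \leq f_X(S) \leq 2d+\frac13\dim S$, so $\dim S \leq 3d$.
Let $Y$ be the image of $X$ in $(\CC^*)^n/S$. For $S' \supsetneq S$ we have
\[ f_Y(S'/S)-2\dim Y=f_X(S')-f_X(S)>\tfrac13\dim(S'/S). \]
The left-hand side is an integer, so this gives \eqref{eq:H} for $Y$.
\end{proof}

For curves we need Lie's converse of Abel's theorem; see \cite{Gr}. It concerns
four germs of smooth curves in $\PP^2$ that meet a line transversally in
distinct points, each carrying a nonzero holomorphic one-form $\omega_i$. Let
$p_i(\ell)$ be the point in which the $i$-th germ meets a nearby line $\ell$.
The theorem says that if $\sum_i p_i^*\omega_i=0$, then the germs lie on an
algebraic curve and the $\omega_i$ are restrictions of a single rational
one-form on that curve.

\begin{proof}[Proof of Corollary~\ref{cor:Curves}]
If $X$ lies in a coset of a subtorus $S$ of dimension at most $2$, then
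$f_X(S) \leq 2$, and Proposition~\ref{prop:Never} below applies. Otherwise
$\Stab(X)$ is finite, and the other two conditions are necessary by
Examples~\ref{ex:Stab} and~\ref{ex:Real}.

For sufficiency, we may translate $X$ and assume that it contains $1$ and
generates $(\CC^*)^n$, where $n \geq 3$. Then $f_X(S)=\dim S+2$ for proper
subtori $S$, and $f_X((\CC^*)^n)=n$. For $n \geq 4$,
Corollary~\ref{cor:Injective} applies.

Let $n=3$. By \eqref{eq:SZ}, $Z$ is a surface with finite stabiliser. It
suffices to show that $X \times \bar X \to Z$ is birational. If it is not, then
it has two distinct holomorphic sections $(x,y)$ and $(x',y')$ over a small open
set $U \subseteq Z$. Let $g$ send a smooth point of $X$ or $\bar X$ to its
tangent direction in $\PP(\fg)=\PP^2$. This map is nonconstant on both curves.
Shrinking $U$, we may assume that $g$ is an immersion at all points involved. By
Lemma~\ref{lm:Radical}, we may also assume that $z \mapsto \PP(T_zZ)$ identifies
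$U$ with an open set of lines in $\PP^2$. The line $\PP(T_zZ)$ contains the
points $g(x) \neq g(y)$ and $g(x') \neq g(y')$.

Suppose that $g(x)=g(x')$ on $U$. Then the projections $dx$ and $dx'$ have the
same image and the same kernel, so $x'/x$ is constant. This constant stabilises
$X$, so the two sections coincide, a contradiction. The case $g(y)=g(y')$ is the
same. If $g(x)=g(y')$ or $g(y)=g(x')$, then this argument shows that $\bar X$ is
a translate of $X$, which is excluded by Lemma~\ref{lm:Real}.

So a general line of our family meets four arcs transversally in four distinct
points. Let $\eta$ be a nonzero invariant one-form on $(\CC^*)^3$ that does not
vanish identically on $X$ or on $\bar X$. Then
\[ x^*\eta+y^*\eta-x'^*\eta-y'^*\eta=0. \]
The first and third arcs lie on the same irreducible curve, the closure of
$g(X)$. By Lie's theorem, this curve has a rational one-form $\omega$ such that
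$g^*\omega=\eta$ near $x$ and $g^*\omega=-\eta$ near $x'$. Since $X$ is
irreducible, this is impossible.
\end{proof}

\subsection*{The limits of the hypothesis}
The following parity argument is of the kind used by Hendrickson \cite{He} for
bar frameworks.

\begin{prop} \label{prop:Never}
If $f_X(S) \leq 2d$ for some nontrivial subtorus $S$, then $\Log|_X$ is not
generically injective.
\end{prop}

\begin{proof}
If $\dim_\RR\cA(X)<2d$, then the general fibre has positive dimension. Otherwise
$\Log|_X$ is an immersion almost everywhere, and $f_X(S)=2d$ by \eqref{eq:DRY}.
The latter equation says that $\dim S=2r$, where $r$ is the dimension of a
general fibre of $X \to (\CC^*)^n/S$. For almost all such fibres, $\Log$ is an
immersion almost everywhere on each component $F$.

Let $\tilde F \to F$ be a resolution of singularities. Then $\Log$ induces a
smooth proper map from $\tilde F$ to a translate of $\cA(S) \cong \RR^{2r}$.
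This map is not surjective, since $F$ lies in a hypersurface of a coset of $S$.
So its degree modulo $2$ is zero. By Sard's theorem, almost every point of $F$
shares its image with another point of $F$. Fubini's theorem then gives the same
for $X$.
\end{proof}

Our last example comes from Pauli's problem of recovering a vector from its
absolute values in two orthonormal bases.

\begin{ex}[two orthonormal bases] \label{ex:Pauli}
Let $\zeta:=e^{2\pi i/3}$, and let $\Phi:=(\zeta^{jk}/\sqrt3)_{j,k=0}^2$ be the
Fourier matrix. Let $X$ be the surface in $(\CC^*)^6/\CC^* \cong (\CC^*)^5$
defined by the linear space $L:=\{(v,\Phi v) \mid v \in \CC^3\}$. No minor of
$\Phi$ vanishes. So $\Stab(X)$ is trivial, and a nonzero vector in $L$ has at
most two zero coordinates.

For a proper nontrivial subtorus $S$ we have $\dim SX \geq 3$ and
$\dim SX>\dim S$. So $f_X(S) \geq 4$ for all $S$, and $\dim Z=4$ by
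\eqref{eq:DRY}. As $\Phi$ is unitary, $Z$ is the hyperplane
$z_1+z_2+z_3=z_4+z_5+z_6$. Hence
\[ f_X(S) \geq \dim SZ=5=2d+1 \quad\text{for all nontrivial } S. \]

The surface $X$ is indecomposable. Otherwise, two points on each of two factors
would give vectors $a,at,as,ats \in L \cap (\CC^*)^6$ with $t$ and $s$
nonconstant. These satisfy a nontrivial relation
$\alpha+\beta t+\gamma s+\delta ts=0$. Each of $t$ and $s$ takes any value at
most twice, so the relation does not factor. Thus $s$ is a M\"obius transform of
$t$, and $L=a'\langle 1,t,t^2\rangle$ for some $a' \in (\CC^*)^6$. The products
of two vectors in $L$ then span a space of dimension at most $5$. This is false,
because the six quadratic forms $v_j^2$ and $(\Phi v)_j^2$ are linearly
independent.

Translating $X$ rescales the rows and columns of $\Phi$, so it preserves the
ratio $\Phi_{00}\Phi_{11}/(\Phi_{01}\Phi_{10})=\zeta$. As $\zeta$ is not real,
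$X$ has no real factor of positive dimension. Nevertheless, $\Log|_X$ is not
generically injective. Indeed, the numbers $|v_j|^2/\|v\|^2$ and
$|(\Phi v)_j|^2/\|v\|^2$ define a smooth map from $\PP^2$ to a real affine space
of dimension $4$, and this map has degree zero modulo $2$. So the conclusion of
Theorem~\ref{thm:Main} fails.

Now replace $\Phi$ by a general unitary matrix close to it. The amoeba of the
resulting surface $X'$ lies in the same real hypersurface as $\cA(X)$, and the
two overlap in an open subset of it. But the ratio above has changed, so $X'$ is
not a translate of $X$ or $\bar X$. Thus (2) does not imply (3) in
Theorem~\ref{thm:Torelli}. \hfill $\clubsuit$
\end{ex}

Corollary~\ref{cor:Injective} and Proposition~\ref{prop:Never} decide generic
injectivity except when the minimum of $f_X$ over the nontrivial subtori is
$2d+1$ and is attained by a subtorus of dimension at least $3$. By
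Corollary~\ref{cor:Curves}, nothing new happens in that case for $d=1$.
Example~\ref{ex:Pauli} shows that something does for $d=2$.

\begin{que}
Which varieties $X$ with trivial stabiliser, no real factor of positive
dimension, and $f_X(S)>2d$ for all nontrivial $S$ have an amoeba map that is not
generically injective?
\end{que}

\end{document}
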